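\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\normalfont(\roman*)}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\VC{\mathrm{VC}}
\def\e{\epsilon}
\def\calB{\mathcal{B}}
\def\calD{\mathcal{D}}
\def\calE{\mathcal{E}}
\def\calH{\mathcal{H}}
\def\calP{\mathcal{P}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\plog}{plog}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Linear and quadratic complexity under bounded $\VC_2$-dimension]{On the linear and quadratic complexity of\\ subsets of $\F_p^n$ of bounded $\VC_2$-dimension}
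\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terry and Wolf proved that a subset of $\F_p^n$ of $\VC_2$-dimension at most $k$ agrees, up to an error of density $\mu$, with a union of atoms of a quadratic factor made of $q\leq\log_p(\mu^{-k-o(1)})$ quadratic forms and a tower-type number $\ell$ of linear forms. Sheats and Terry later reduced $\ell$ to a triple exponential.

We show that one can take $\ell\leq\mu^{-k}\log^{O(1)}(\mu^{-1})$ and $q\leq k\log_p(\mu^{-1})+O(1)$ simultaneously. The bound on $q$ is optimal up to the additive constant. The exponent $k$ in the bound on $\ell$ is optimal for $k\leq2$, and in general it cannot be taken below $(k-1)/2$. If the factor must also have high rank, then $\ell$ is polynomial for linear rank functions and singly exponential for polynomial ones, and the exponential is necessary.

The proof first isolates a polylogarithmic number of quadratic forms. This reduces the problem to a linear one, which we solve using matrix concentration.
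\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Green's arithmetic regularity lemma \cite{Green} decomposes a subset of $\F_p^n$ along the cosets of a subspace, whose codimension in general has to be of tower type. Much more is true for sets that are tame in the sense of model theory. Alon, Fox and Zhao \cite{AFZ} proved that a set of $\VC$-dimension at most $k$ differs in at most $\mu p^n$ points from a union of cosets of a subspace of index $\mu^{-k-o(1)}$. This paper concerns the quadratic analogue of their theorem, whose hypothesis goes back to Shelah \cite{Shelah}. Throughout, $p$ is an odd prime and $G=\F_p^n$.

\begin{definition}[Shattered grids and $\VC_2$-dimension]
A set $A\subseteq G$ \emph{shatters a $K\times K'$ grid} if there are $a_1,\ldots,a_K,b_1,\ldots,b_{K'}\in G$ such that every $\tau\in\{0,1\}^{K\times K'}$ has the form $\tau_{ij}=1_A(a_i+b_j+z_\tau)$ for some $z_\tau\in G$. We write $\VC_2(A)\leq k$ if $A$ shatters no $(k+1)\times(k+1)$ grid.
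\end{definition}

The role of the subspace is now played by a quadratic factor.

\begin{definition}[Quadratic factors]
A \emph{quadratic factor of complexity $(\ell,q)$} consists of $\ell$ independent linear forms and $q$ quadratic forms on $G$. Its \emph{atoms} are the joint level sets of these forms. Its \emph{rank} is the least rank of a nontrivial linear combination of the quadratic forms, taken to be infinite if $q=0$. The factor \emph{$\mu$-approximates} $A$ if $|A\Delta Y|\leq\mu|G|$ for some union $Y$ of atoms.
\end{definition}

Terry and Wolf \cite{TW1} proved that sets of bounded $\VC_2$-dimension are approximated by factors of bounded complexity. They then sharpened this as follows, where a \emph{growth function} is an increasing function $\mathbb{R}^+\to\mathbb{R}^+$.

\begin{theorem}[Structure theorem with logarithmic quadratic complexity \cite{TW2}]\label{thm:TW}
Let $\omega$ be a sufficiently fast growth function and let $n$ be large. Every $A\subseteq G$ with $\VC_2(A)\leq k$ is $\mu$-approximated by a quadratic factor of complexity $(\ell,q)$ and rank at least $\omega(\ell+q)$, with $q\leq\log_p(\mu^{-k-o(1)})$ and $\ell$ bounded in terms of $p,k,\mu,\omega$.
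\end{theorem}

For polynomial $\omega$, their bound on $\ell$ is a tower. Sheats and Terry \cite{ST}, adapting a hypergraph argument of Gishboliner, Shapira and Wigderson \cite{GSW}, lowered it to a triple exponential in a power of $\mu^{-1}$ when $\omega$ is linear, and to a quadruple exponential when $\omega$ has higher degree. These are the best previous bounds that we know of. Our main result makes $\ell$ polynomial and removes the $o(1)$ from the bound on $q$.

\begin{theorem}[Structure theorem with polynomial linear complexity]\label{thm:main}
For every $k\geq1$ there is $C=C(p,k)$ such that the following holds for all $\mu\in(0,1/2)$ and all $n$. Every $A\subseteq\F_p^n$ with $\VC_2(A)\leq k$ is $\mu$-approximated by a quadratic factor of complexity $(\ell,q)$, where
\[
\ell\leq C\mu^{-k}\log^C(2/\mu)\qquad\text{and}\qquad q\leq k\log_p(1/\mu)+C.
\]
The same holds, with $C=C(p,k,K')$, if $A$ is only assumed to shatter no $(k+1)\times K'$ grid for some $K'\geq k+1$.
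\end{theorem}

A rank condition can be imposed afterwards. This gives a quantitative form of Theorem \ref{thm:TW} for every growth function.

\begin{corollary}[Structure theorem with high rank]\label{cor:rank}
There is $C=C(p,k)$ such that the following holds. Let $\omega$ be a growth function, let $\omega_+(x)=x+\omega(x)$, and let $q_0=\lfloor k\log_p(1/\mu)+C\rfloor$. Every $A$ with $\VC_2(A)\leq k$ is $\mu$-approximated by a factor of complexity $(\ell,q)$ and rank at least $\omega(\ell+q)$, where $q\leq q_0$ and
\[
\ell+q\leq\omega_+^{\circ q_0}\big(C\mu^{-k}\log^C(2/\mu)\big).
\]
In particular, $\ell\leq\mu^{-k(1+\log_p(1+a))-o(1)}$ if $\omega(x)=ax$, and $\ell\leq\exp(\mu^{-k\log_pD-o(1)})$ if $\omega$ is a polynomial of degree $D\geq2$.
\end{corollary}

We complement these results with examples.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $k\geq1$ and $D\geq2$ be integers, let $\mu$ be sufficiently small, and let $n$ be sufficiently large. For each of the following statements there is $A\subseteq\F_p^n$ with $\VC_2(A)\leq k$ such that the statement holds for every factor of complexity $(\ell,q)$ that $\mu$-approximates $A$.
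\begin{enumerate}
\item Either $q\geq k\log_p(1/\mu)-k(k+2)$ or $\ell\geq\sqrt n$.
\item If the factor has rank at least $(\ell+q)^D$, then $\ell+q\geq\exp(c\mu^{-k\log_pD})$.
\item $\ell+q\log(1/\mu)\geq c\mu^{-s}$, where $s=k$ if $k\leq2$ and $s=(k-1)/2$ otherwise.
\end{enumerate}
Moreover, for every $k$, statement {\normalfont(iii)} holds with $s=k$ for some set that shatters no $(k+1)\times2(k+1)!$ grid. Here $c=c(p,k,D)>0$.
\end{theorem}

Thus the bound on $q$ is sharp up to an additive constant, which confirms the expectation in \cite{ST}, and the exponent $k\log_pD$ in Corollary \ref{cor:rank} is sharp. The bound on $\ell$ in Theorem \ref{thm:main} is sharp up to the logarithmic factor when $k\leq2$, and for every $k$ under the rectangular hypothesis. We do not determine the best exponent for square grids when $k\geq3$. Our construction would give $s=k$ if one had $K_{k+1,k+1}$-free Cayley sum graphs on $\F_p^m$ attaining the K\H{o}v\'ari--S\'os--Tur\'an bound.

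The proof of Theorem \ref{thm:main} uses no regularity lemma, and the exponent $k$ arises as follows. Suppose that the current factor errs on a set of density $\mu$. A random column of $k+1$ points lies in this set with probability $\mu^{k+1}$. Since no grid is shattered, a few linear forms, depending on the column, rule out one pattern on it. We show that the conditional entropy of $1_A$ can then be lowered at a rate of about $\mu^{k+1}$ per linear form, so that about $\mu^{-k}$ forms halve the error. Applying Haussler's packing lemma in configuration space to reduce $q$ is the idea of \cite{TW2}. Other borrowed ideas are credited where they are used.

\textbf{Outline of the paper.} In Section \ref{sec:predict} we use boosting to turn the hypothesis on grids into statements about subspaces of small codimension. Section \ref{sec:few} finds a polylogarithmic number of quadratic forms that account for the quadratic structure of $A$. Section \ref{sec:linear} solves the remaining linear problem, and Section \ref{sec:config} combines the two in configuration space. In Section \ref{sec:proofs} we reduce the number of quadratic forms and prove Theorem \ref{thm:main} and Corollary \ref{cor:rank}. The examples are in Section \ref{sec:lower}.

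\textbf{Notation.} We fix $K=k+1\leq K'$, and ``grid'' means $K\times K'$ grid. The positive constants $c$ (small) and $C$ (large) depend only on $p,K,K'$ and may change from line to line. We write $\plog(\e)$ for a quantity bounded by $C\log^C(2/\e)$. Logarithms without a base are natural, and $e_p(t)=e^{2\pi it/p}$.

Averages, convolutions and $L^r$ norms use the uniform probability measure. For $V\leqslant G$, $\E(f|V)$ is obtained by averaging $f$ over each coset of $V$. A function is \emph{$d$-periodic} if it is $V$-invariant for some $V$ of codimension at most $d$. The Wiener norm $\|f\|_W=\sum_\xi|\hat f(\xi)|$ satisfies $\|fg\|_W\leq\|f\|_W\|g\|_W$ and $\|f*g\|_W\leq\|f\|_2\|g\|_2$. A quadratic form $Q$ is a function of $\rk Q$ linear forms, and satisfies
\begin{equation}\label{eq:gauss}
\|e_p(Q)\|_W\leq p^{\rk Q},\qquad|\E\,e_p(Q)F|\leq p^{-\rk Q/2}\|F\|_W.
\end{equation}
Restriction to a subspace of codimension $t$ lowers the rank by at most $2t$.

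\section{Predicting a set from its translates}\label{sec:predict}

The aim of this section is to prove Corollaries \ref{cor:column} and \ref{cor:local}. We will need the first of these for sets that shatter few grids, rather than none, so we begin with a way of counting them.

\begin{definition}[Density of shattered grids]
For $f:G\to\mathbb{R}$, write $f^{[1]}=f$ and $f^{[0]}=1-f$, and set
\[
\sh(f)=\E_{a\in G^K,\,b\in G^{K'}}\prod_{\tau\in\{0,1\}^{K\times K'}}\E_{z_\tau\in G}\prod_{i,j}f^{[\tau_{ij}]}(a_i+b_j+z_\tau).
\]
\end{definition}

Both corollaries come from the next proposition. Its proof combines the minimax form of Impagliazzo's hard-core lemma \cite{Imp}, applied to excluding a label as in multiclass boosting \cite{BDMM}, with the sampling argument of Croot and Sisask \cite{CS}.

\begin{proposition}[Excluding a colour]\label{prop:predict}
Let $\e\in(0,1/2)$ and $m\geq2$, and let $\chi:G\to\Sigma$ with $|\Sigma|=s\geq2$. Suppose there are $d$-periodic functions $\tau_b:G\to\Sigma^m$, for $b\in G^m$, such that
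\[
\P_{b,y}\big((\chi(y+b_j))_{j\leq m}=\tau_b(y)\big)\leq\tfrac12(\e/2s^2)^m.
\]
Then there are a set $U\subseteq G$ of density at least $\exp(-O_{s,m}(\log^2(2/\e)))$ and $O_{s,m}(d\log(2/\e))$-periodic functions $\phi_x:G\to\Sigma$, for $x\in G$, such that
\[
\P_x\big(\chi(x+u)=\phi_x(u)\big)\leq4\e\quad\text{for all }u\in U.
\]
\end{proposition}

\begin{proof}
Put $c_1=s^{-m}/4m$, $c_2=c_1/2s^2$ and $L=(2s/\e)^m/c_1$. A \emph{guess} consists of a probability density $\rho\leq L$ on $G$ and $d$-periodic functions $\zeta_h:G\to\Sigma$, for $h\in G$. Its output at $x$ is the random colour $\zeta_{x-y}(x)$, where $y\sim\rho$. We claim that for each probability density $\nu\leq1/\e$, some guess outputs $\chi(x)$ with probability at most $1/s-c_2$ when $x\sim\nu$.

If some colour has $\nu$-probability at most $1/s-c_2$, a constant guess will do. Otherwise every colour has probability between $1/2s$ and $1/s+sc_2$. The density $\nu_\sigma$ of $\nu$ conditioned on $\chi=\sigma$ is then at most $2s/\e$. For $\boldsymbol\sigma\in\Sigma^m$, let $P_{\boldsymbol\sigma}$ be the law of $(b,y)$ with density $\prod_j\nu_{\sigma_j}(y+b_j)$. Fix any $\boldsymbol\sigma^0$, and choose $\boldsymbol\sigma^1$ so that the event $\calE=\{\tau_b(y)=\boldsymbol\sigma^1\}$ has $P_{\boldsymbol\sigma^0}(\calE)\geq s^{-m}$. By hypothesis, $P_{\boldsymbol\sigma^1}(\calE)\leq s^{-m}/2$. Changing one coordinate at a time, we find a step at which the probability of $\calE$ drops by at least $2c_1$. Say that this step changes the first coordinate from $\sigma$ to $\sigma'$, the others being $\sigma_2,\ldots,\sigma_m$.

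Under both of these laws, $b'=(b_2,\ldots,b_m)$ has density $w(b')=\E_y\prod_{j\geq2}\nu_{\sigma_j}(y+b_j)$, and $w(b')<c_1$ with probability at most $c_1$. So we can fix $b'$ with $w(b')\geq c_1$ for which the conditional probability of $\calE$ drops by at least $c_1$. Given $b'$, the point $y$ has a density $\rho\leq L$, and $x=y+b_1$ is independent of $y$, with law $\nu_\sigma$ or $\nu_{\sigma'}$. Let $\zeta_h(x)=\sigma'$ if $\tau_{(h,b')}(x-h)=\boldsymbol\sigma^1$, and $\zeta_h(x)=\sigma$ otherwise. This guess outputs $\chi(x)$ with probability at most $(1/s+sc_2)(1-c_1)\leq1/s-c_2$, proving the claim.

By the minimax theorem, a single finite mixture of guesses works for all $\nu$. Hence, for all $x$ outside a set of density $\e$, this mixture outputs $\chi(x)$ with probability at most $1/s-c_2$. Run it $t=O_{s,m}(\log(2/\e))$ times independently and take the most frequent output, breaking ties in a fixed order. By Hoeffding's inequality, the result equals $\chi(x)$ with probability at most $2\e$ for uniform $x$. We may fix the $t$ guesses $(\rho_j,\zeta^j)$ so that this remains true.

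Call $\mathbf y\in G^t$ good if the most frequent of the colours $\zeta^j_{x-y_j}(x)$ equals $\chi(x)$ for at most $4\e|G|$ points $x$. By Markov's inequality, the good tuples have density at least $L^{-t}/2$. By averaging, there is $\mathbf y$ for which $U=\{u:(y_j+u)_j\text{ is good}\}$ has at least this density. Let $\phi_x(u)$ be the most frequent of the colours $\zeta^j_{x-y_j}(x+u)$. This is a $td$-periodic function of $u$. It is also the result at the point $x+u$ for the tuple $(y_j+u)_j$, which gives the conclusion.
\end{proof}

We will use the following almost-periodicity theorem of Croot, \L aba and Sisask \cite[Theorem 7.4]{CLS}, in the form recorded in \cite[Section 3]{SS}.

\begin{theorem}[Almost-periodicity]\label{thm:ap}
Let $r\geq2$ and $\kappa\in(0,1)$. Let $U,B\subseteq G$, where $U$ has density at least $\zeta$, and put $\theta(z)=\P_{u\in U}(z-u\in B)$. There is a subspace $V$ of codimension $O(r\kappa^{-2}\log^2(2/\kappa\zeta)\log(2/\zeta))$ such that $\|\theta(\cdot+v)-\theta\|_r\leq\kappa$ for all $v\in V$.
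\end{theorem}

\begin{corollary}[Every column misses a pattern]\label{cor:column}
Let $\e\in(0,1/2)$ and suppose that $\sh(1_A)\leq(c\e)^C$. Then there are $\plog(\e)$-periodic functions $\tau_a:G\to\{0,1\}^K$, for $a\in G^K$, such that
\begin{equation}\label{eq:column}
\P_{a,y}\big((1_A(y+a_i))_{i\leq K}=\tau_a(y)\big)\leq\e.
\end{equation}
\end{corollary}

\begin{proof}
Put $s=2^K$, $\eta=\e/(8s+2)$ and $\chi_a(y)=(1_A(y+a_i))_i$. For each $(a,b)$, consider the least likely value of $(\chi_a(y+b_j))_{j\leq K'}$. By Jensen's inequality, its probability has mean at most $\sh(1_A)^{2^{-KK'}}$. So for all but an $\eta$-fraction of the $a$, Proposition \ref{prop:predict} applies to $\chi_a$ with $m=K'$, $d=0$ and error $\eta$.

Fix such an $a$. We obtain $U$ and $\phi:G\to\{0,1\}^K$ with $\P_x(\chi_a(x+u)=\phi(x))\leq4\eta$ for $u\in U$. The functions $\theta_\sigma(y)=\P_{u\in U}(\phi(y-u)=\sigma)$ sum to $1$, and $\E_y\theta_{\chi_a(y)}(y)\leq4\eta$. Apply Theorem \ref{thm:ap} to each of them with $\kappa=1/6s$ and $r=\log(s/\eta)$, and intersect the resulting subspaces. This gives $V$ of codimension $\plog(\e)$ such that, outside a set of density $s3^{-r}\leq\eta$, we have $|\theta_\sigma-\E(\theta_\sigma|V)|\leq1/2s$ for all $\sigma$. Let $\tau_a(y)$ be the first $\sigma$ with $\E(\theta_\sigma|V)(y)\geq1/s$. Outside the exceptional set, $\theta_{\tau_a(y)}(y)\geq1/2s$. Hence $\P_y(\chi_a(y)=\tau_a(y))\leq(8s+1)\eta$.
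\end{proof}

A second application of Proposition \ref{prop:predict}, now with $\chi=1_A$ and $m=K$, shows that $A$ looks linear on the translates of a fairly dense set. With two colours, excluding one amounts to predicting the other. The result is an arithmetic relative of the higher-arity packing lemma of Chernikov and Towsner \cite{CT}.

\begin{corollary}[Local linearity]\label{cor:local}
Suppose that $A$ shatters no grid, and let $\eta\in(0,1/2)$. There are a set $U$ of density at least $e^{-\plog(\eta)}$ and $\plog(\eta)$-periodic functions $\phi_x:G\to\{0,1\}$ such that $\P_x(1_A(x+u)\neq\phi_x(u))\leq\eta$ for all $u\in U$.
\end{corollary}

\section{Approximation with few quadratic forms}\label{sec:few}

In this section we show that, apart from a few quadratic forms, $A$ is described by functions of small Wiener norm. Throughout the section $f=1_A$, where $A$ shatters no grid.

\begin{proposition}[Few quadratic forms suffice]\label{prop:few}
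Let $\e\in(0,1/2)$. There are quadratic forms $Q=(Q_1,\ldots,Q_q)$ with $q\leq\plog(\e)$ and a real function
\[
f_1=\sum_{\lambda\in\F_p^q}e_p(\lambda\cdot Q)F_\lambda
\]
such that $\sum_\lambda\|F_\lambda\|_W\leq e^{\plog(\e)}$, $\|f_1\|_\infty\leq2$ and $\|f-f_1\|_1\leq\e$.
\end{proposition}

We need the inverse theorem of Green and Tao \cite{GT}, with the bounds of Gowers, Green, Manners and Tao \cite[Corollary 1.2]{GGMT}.

\begin{theorem}[$U^3$ inverse theorem]\label{thm:inverse}
If $g:G\to\mathbb C$ satisfies $|g|\leq1$ and $\|g\|_{U^3}\geq\delta$, where $0<\delta\leq1/2$, then $|\langle g,e_p(P)\rangle|\geq c\delta^C$ for some polynomial $P$ of degree at most $2$.
\end{theorem}

For a quadratic form $Q$, write $\|g\|_Q=\|e_p(-Q)g\|_W$. This norm is translation invariant. The first step is to turn Corollary \ref{cor:local} into an averaging operator that nearly fixes $f$ and creates no new quadratic forms.

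\begin{lemma}[A smoothing operator]\label{lem:smooth}
Let $\eta\in(0,1/2)$. There are $T\leq e^{\plog(\eta)}$, a set $U$ of density at least $1/T$, and an operator $\calP$ with a symmetric nonnegative kernel and $\calP1\leq1$, such that the following hold for every $g:G\to\mathbb C$ and every quadratic form $Q$.
\begin{enumerate}
\item $\|\calP f-f\|_1\leq4\eta$.
\item $\|\calP g\|_\infty\leq T\min(\|g\|_1,\|g\|_{U^3})$.
\item $\|\calP g\|_Q\leq T\|g\|_Q$.
\item There is $\Theta$ with $\|\Theta\|_\infty\leq\|g\|_1$, $\|\Theta\|_Q\leq T\|g\|_Q$ and $\re\E_{u\in U}\Theta(u)\geq\|\calP g\|_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $U$ and $\phi_x$ from Corollary \ref{cor:local}, with $\phi_x$ invariant under a subspace $V_x$ of codimension at most $d$. Let $\zeta$ be the density of $U$, and put $\nu=1_U/\zeta$ and $m_x=\E(\nu|V_x)$. The set $\Gamma=\{\xi:|\hat\nu(\xi)|\geq\eta p^{-d}\}$ has size at most $p^{2d}/\zeta\eta^2$. Let $V_x'\geqslant V_x$ be the annihilator of $\Gamma\cap V_x^\perp$. Then $V_x'$ takes at most $(1+|\Gamma|)^d$ values, and $|\E(\nu|V_x')-m_x|\leq\eta$. The weight $\omega_x=(\E(\nu|V'_x)+\eta)^{-1}$ therefore satisfies
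\[
\omega_x\leq1/\eta,\qquad\omega_xm_x\leq1,\qquad\E\,\nu(1-\omega_xm_x)=\E\,m_x(1-\omega_xm_x)\leq2\eta.
\]
Define $\calP$ by
\[
\langle\calP g,g'\rangle=\E_x\E_u\E_{v\in V_x}\,\omega_x(u)\nu(u)\nu(u+v)\,g(x+u+v)\overline{g'(x+u)}.
\]
This is symmetric, as $\omega_x$ is $V_x$-invariant. Also $\calP1\leq1$ and $\E(1-\calP1)\leq2\eta$. Comparing both $f(x+u)$ and $f(x+u+v)$ with $\phi_x(u)=\phi_x(u+v)$ gives $\|\calP f-f\calP1\|_1\leq2\eta$, and (i) follows.

Explicitly, $\calP g(z)=\E_v\,g(z+v)\mathcal K(z,v)$, where
\[
\mathcal K(z,v)=\E_u\,\nu(u)\nu(u+v)\omega_{z-u}(u)\sum_{\xi\in V_{z-u}^\perp}e_p(\xi\cdot v).
\]
Thus $\mathcal K\leq T_0:=p^d/\zeta^2\eta$, which gives the first bound in (ii). For the second, the Cauchy--Schwarz inequality gives
\[
|\calP g(z)|\leq\frac{p^d}{\zeta\eta}\,\E_u\|g(z+\cdot)\nu(u+\cdot)\|_{U^2}\leq\frac{p^d}{\zeta\eta}\|g\|_{U^3}\|\nu\|_{U^3}\leq T_0\|g\|_{U^3}.
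\]
Splitting according to the value of $V'_{z-u}$ writes $\mathcal K(\cdot,v)$ as a sum of at most $(1+|\Gamma|)^d$ convolutions, each of Wiener norm at most $T_0$. This proves (iii) with $T=(1+|\Gamma|)^dT_0$.

For (iv), let $N_x=\E(\nu\,g(x+\cdot)|V_x)$, and choose a $V_x$-invariant $\psi_x$ with $|\psi_x|\leq1$ and $\psi_xN_x=|N_x|$. Put $\Theta(u)=\E_x\psi_x(u)g(x+u)$. Since $\|\psi_x\|_W\leq p^d$, both norm bounds hold. Finally,
\[
\|\calP g\|_1\leq\E_x\E\,\omega_x\nu|N_x|=\E_x\E\,\omega_xm_x|N_x|\leq\E_x\E\,\psi_xN_x=\E_{u\in U}\Theta(u).\qedhere
\]
\end{proof}

Note that $\calP$ is a contraction on $L^1$ and on $L^\infty$. We now expand $f$ in quadratic phases, using the Hahn--Banach method of Gowers and Wolf \cite{GW}. We then bound the number of forms that survive repeated smoothing by a Riesz product, as in Chang's lemma \cite{Chang}.

\begin{proof}[Proof of Proposition \ref{prop:few}]
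Apply Lemma \ref{lem:smooth} with $\eta=c\e^2$, and put $T_1=C(T/\eta)^C$. We claim that there is a combination $f_0=\sum_ic_ie_p(P_i)$ of quadratic phases with $\sum|c_i|\leq T_1$ and $\|\calP(f-f_0)\|_\infty\leq\eta$. If not, separation gives $\phi$ with $\|\phi\|_1\leq1/\eta$ such that $\psi=\calP\phi$ satisfies $|\langle f,\psi\rangle|>1$ and $|\langle\psi,e_p(P)\rangle|\leq1/T_1$ for every quadratic polynomial $P$. By (ii), $\|\psi\|_\infty\leq T/\eta$ and
\[
1<\|\psi\|_2^2=\langle\calP\psi,\phi\rangle\leq T\|\psi\|_{U^3}/\eta.
\]
This contradicts Theorem \ref{thm:inverse} applied to $\eta\psi/T$.

Let $J=\lceil\log_2(TT_1/\eta)\rceil$, and call $P$ \emph{slow} if $\|\calP^Je_p(P)\|_1\geq2^{-J}$. Define
\[
f_1=\re\sum_{P_i\text{ slow}}c_i\calP^{J+1}e_p(P_i).
\]
By (ii), the omitted terms contribute at most $\eta$ in $L^\infty$, so $\|f_1-\calP^{J+1}f\|_\infty\leq2\eta$. Hence $\|f_1\|_\infty\leq2$, and (i) gives $\|f-f_1\|_1\leq(4J+6)\eta\leq\e$.

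Let $P$ be slow, with quadratic part $Q$. For some $j<J$, the function $g=\calP^je_p(P)$ has $\|\calP g\|_1\geq\|g\|_1/2$, and $\|g\|_1\geq2^{-J}$ by contraction. By (iii) and (iv), after rescaling, there is $\Theta$ with
\[
|\Theta|\leq1,\qquad\|\Theta\|_Q\leq T_2:=2^JT^{J+1},\qquad\re\E_{u\in U}\Theta(u)\geq1/2.
\]
Put $s=\lfloor16\log(2T)\rfloor+1$ and $R=2s\log_p(1+T_2)$. Suppose that $s$ slow polynomials have quadratic parts all of whose nontrivial combinations have rank at least $R$. Let $\Theta_1,\ldots,\Theta_s$ be the corresponding functions, and put $\Pi=\prod_i(1+\frac14\re\Theta_i)$. Expanding and using \eqref{eq:gauss} gives $\E\Pi\leq1+(1+T_2)^sp^{-R/2}=2$. On the other hand, $\log(1+y/4)\geq y/4-1/16$ for $|y|\leq1$, so Jensen's inequality gives $\E_{u\in U}\Pi(u)\geq e^{s/16}>2T$. As $U$ has density at least $1/T$, this is a contradiction.

Let $Q_1,\ldots,Q_q$ be a maximal family of quadratic parts of slow polynomials with rank at least $R$, so that $q<s$. The quadratic part of any slow polynomial differs from some $\lambda\cdot Q$ by a form of rank less than $R$. By (iii) and \eqref{eq:gauss}, $f_1$ has the required form, with $\sum\|F_\lambda\|_W\leq T_1T^{J+1}p^R$.
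\end{proof}

\section{A structure theorem for sets close to the Wiener algebra}\label{sec:linear}

This section treats the case in which no quadratic forms are present. It is the source of the exponent $k$ in the bound on $\ell$.

\begin{theorem}[The linear case]\label{thm:linear}
Let $\mu\in(0,1/2)$, $d,T\geq2$, $\e=c\mu^{2K}$ and $\Lambda=d+\log(T/\mu)$. Let $A\subseteq G$ and $f=1_A$, and suppose that
\begin{enumerate}
\item \eqref{eq:column} holds, with each $\tau_a$ invariant under a subspace $V_a$ of codimension at most $d$;
\item $\|f-f_1\|_{2K}\leq\e$ for some $f_1$ with $\|f_1\|_W\leq T$.
\end{enumerate}
Then $\|f-\E(f|H)\|_2^2\leq\mu$ for some subspace $H$ of codimension at most $C\mu^{-k}\Lambda^{K+5}$.
\end{theorem}

\subsection{A matrix inequality}
The matrix Bernstein inequality \cite[Theorem 6.1.1]{Tropp} states the following. If $Z_j$ are independent mean-zero matrices with at most $T$ rows and columns, and $\|Z_j\|$, $\|\sum\E Z_j^*Z_j\|$ and $\|\sum\E Z_jZ_j^*\|$ are all at most $1$, then $\E\|\sum Z_j\|=O(\log2T)$. We use it much as matrix inequalities are used in lower bounds for two-query locally decodable codes \cite{KdW,BRW}. Call subspaces $V_1,\ldots,V_m\leqslant H$ \emph{independent} if the cosets $t+V_j$ are jointly independent for uniform $t\in H$.

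\begin{lemma}\label{lem:matrix}
Let $V_1,\ldots,V_m\leqslant H$ be independent and let $h_1,\ldots,h_m\in G$. Let $\phi_j:G\to[-1,1]$ be $V_j$-invariant with $\E(\phi_j|H)=0$. Suppose that the functions $v_j=\E(\phi_j^2|H)$ satisfy $\sum_jv_j(y)\leq1$ and $\sum_jv_j(y-h_j)\leq1$ for all $y$. If the $H$-translates of each of $F,g:G\to\mathbb R$ span a space of dimension at most $T$, then
\[
\Big|\sum_j\E_yF(y)\phi_j(y)g(y+h_j)\Big|\leq C\log(2T)\|F\|_2\|g\|_2.
\]
\end{lemma}

\begin{proof}
Let $\calE_F,\calE_g$ be the two spans. For $t\in H$, define $Z_j(t):\calE_F\to\calE_g$ by sending $F_1$ to the orthogonal projection of $x\mapsto\phi_j(x-h_j+t)F_1(x-h_j)$. For uniform $t$, these operators are independent, have mean zero, and have norm at most $1$. The operators $\sum\E Z_j^*Z_j$ and $\sum\E Z_jZ_j^*$ are dominated by multiplication by $\sum v_j$ and by $\sum v_j(\cdot-h_j)$, respectively. So $\|\sum Z_j(t)\|\leq C\log2T$ for some $t$. It remains to note that, for every $t$, the sum in the statement equals $\langle\sum_jZ_j(t)F(\cdot+t),g(\cdot+t)\rangle$.
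\end{proof}

\subsection{Subspaces that are hard to improve}
Write $u_H=\E(f|H)$ and $\calH(H)=\E\,\mathrm h(u_H)$, where $\mathrm h$ is the binary entropy function. For $H'\leqslant H$, the difference $\calH(H)-\calH(H')$ is the mean Kullback--Leibler divergence $\mathrm{KL}(u_{H'}\|u_H)$. We have $\mathrm{KL}(a\|b)\geq2(a-b)^2$, and $\mathrm{KL}(a\|b)\geq a\log(a/b)-a+b\geq a/50$ when $a\geq5b/4$. Hence
\begin{equation}\label{eq:KL}
\calH(H)-\calH(H')\geq\max\Big(2\|u_{H'}-u_H\|_2^2,\ \tfrac1{50}\E\,f1_{u_{H'}\geq5u_H/4}\Big).
\end{equation}

\begin{definition}[Optimal subspaces]
A subspace $H$ is \emph{$\theta$-optimal} if $\calH(H)-\calH(H')\leq\theta\dim(H/H')$ for all $H'\leqslant H$.
\end{definition}

\begin{proposition}\label{prop:optimal}
In the setting of Theorem \ref{thm:linear}, let $\mu/2\leq\nu\leq1/2$ and $\theta=c\nu^K\Lambda^{-K-4}$. If $H$ is $\theta$-optimal, then $\E\min(u_H,1-u_H)\leq\nu$.
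\end{proposition}

\begin{proof}
Suppose not, and write $u=u_H$. Replacing $A$ by its complement if necessary, we may assume that $\E\,u1_{u\leq1/2}\geq\nu/2$. By dyadic pigeonholing, there is $\alpha\leq1/2$ such that $X=\{\alpha/2<u\leq\alpha\}$ satisfies
\[
\delta:=\E\,f1_X\geq c\nu/\log(2/\nu).
\]
Let $\gamma$ be the density of $X$, so that $\alpha\gamma\leq2\delta$. By the choice of $\e$, we may assume that $\e/\delta^K$ is as small a constant as we like.

\emph{Step 1: choosing a pattern.} For $\tau,\sigma\in\{0,1\}^K$, let $w_\tau(\sigma)$ be the probability over $a,y$ that $\tau_a(y)=\tau$, and that $y+a_i\in X$ and $f(y+a_i)=\sigma_i$ for all $i$. Then $\sum_\tau w_\tau(\mathbf1)=\delta^K$. Fix $\tau$ such that $w=w_\tau$ has $w(\mathbf1)\geq2^{-K}\delta^K$, and note that $w(\tau)\leq\e$.

We choose a nonempty $Z\subseteq[K]$ and patterns $\sigma,\sigma'$, which agree off $Z$ and are respectively $1$ and $0$ on $Z$, such that
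\[
|Z|\alpha\leq1/2,\qquad w(\sigma)\geq c\delta^K,\qquad w(\sigma')\leq w(\sigma)/64.
\]
If $K\alpha\leq1/2$, take $\sigma=\mathbf1$ and $\sigma'=\tau$. Otherwise, pass from $\mathbf1$ to $\tau$ one coordinate at a time, and take the first step at which $w$ falls by a factor of at least $64$. In this case $|Z|=1$ and $\gamma\leq4K\delta$.

Put $S=[K]\setminus Z$. For fixed $a_S=(a_i)_{i\in S}$, write $b=(a_i)_{i\in Z}$ and $V_b=V_a$, and define
\begin{align*}
F(y)&=\prod_{i\in S}(1_Xf^{[\sigma_i]})(y+a_i),&\psi^0_b(y)&=1_{\tau_a(y)=\tau}\prod_{i\in Z}1_X(y+b_i),\\
\pi_b(y)&=F(y)\psi^0_b(y)\prod_{i\in Z}f(y+b_i),&\pi'_b(y)&=F(y)\psi_b^0(y)\prod_{i\in Z}(1-f(y+b_i)).
\end{align*}
Averaged over $a_S,b,y$, the functions $\pi$ and $\pi'$ give $w(\sigma)$ and $w(\sigma')$. In both cases above, $F$ has average at most $C\delta^{|S|}$. So we may fix $a_S$ such that
\begin{equation}\label{eq:M0}
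M_0:=\E_{b,y}\pi_b(y)\geq c\delta^K+c\delta^{|Z|}\E F+32\,\E_{b,y}\pi'_b(y).
\end{equation}

\emph{Step 2: absorbing the popular linear forms.} For $H'\leqslant H$, let
\[
\calD(H')=M_0^{-1}\E_{b,y}\pi_b(y)\dim\big(H'/(H'\cap V_b)\big)\in[0,d].
\]
Neither $\calH$ nor $\calD$ increases on passing to a subspace. Put $\kappa=c'\delta/d$, where $c'$ is small in terms of the constant in \eqref{eq:M0}. Choose $H'\leqslant H$ to minimize $\calH(H')+\kappa\calD(H')+2\theta\dim(H/H')$. Then $H'$ is $2\theta$-optimal, and
\begin{equation}\label{eq:D}
\calD(H')-\calD(H'')\leq2\theta\kappa^{-1}\dim(H'/H'')\quad\text{for all }H''\leqslant H'.
\end{equation}
Comparing $H'$ with $H$, and using that $H$ is $\theta$-optimal, gives $\theta\dim(H/H')\leq\kappa d$, and hence $\calH(H)-\calH(H')\leq\kappa d$. Put $u'=u_{H'}$ and $X'=\{x\in X:u'(x)\leq5\alpha/4\}$. By \eqref{eq:KL}, $\E\,f1_{X\setminus X'}\leq50c'\delta$.

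Let $\psi_b$ be the indicator of the union of those cosets of $H'\cap V_b$ on which $\psi_b^0=1$, $y+b_i\in X'$ for all $i\in Z$, and the average of $\pi'_b$ is at most one eighth of that of $F$. Since $\pi_b\leq F$, \eqref{eq:M0} gives
\begin{equation}\label{eq:kept}
\E_{b,y}\pi_b(y)\psi_b(y)\geq M_0-50Kc'\delta^{|Z|}\E F-8\,\E_{b,y}\pi'_b(y)\geq M_0/2.
\end{equation}
On a coset where $\psi_b=1$, we have $\pi'_b\geq F\cdot(1-\sum_{i\in Z}f(\cdot+b_i))$ and $\sum_{i\in Z}u'(\cdot+b_i)\leq5/8$. So, with $g=(f-u')1_{X'}$,
\begin{equation}\label{eq:corr}
\E\,F\psi_b\leq4\sum_{i\in Z}\E_yF(y)\psi_b(y)g(y+b_i)\quad\text{for every }b.
\end{equation}

\emph{Step 3: sampling.} Let $m=\lfloor\kappa/8\theta d\rfloor$, which is at least $1$ by the choice of $\theta$. Choose $b^1,\ldots,b^m$ independently and uniformly. Write $\psi_j=\psi_{b^j}$, $V_j=H'\cap V_{b^j}$ and $H_j=H'\cap\bigcap_{j'<j}V_{j'}$. Call $j$ \emph{good} if $H_j+V_j=H'$. The $V_j$ with $j$ good are independent in $H'$. If $j$ is not good, then $\dim(H_j/(H_j\cap V_j))<\dim(H'/V_j)$. As $b^j$ is independent of $H_j$, \eqref{eq:D} gives
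\[
\E\big[1_{j\text{ not good}}\,\E_y\pi_{b^j}(y)\big]\leq M_0\,\E[\calD(H')-\calD(H_j)]\leq M_0\cdot2\theta md/\kappa\leq M_0/4.
\]
From now on, sums over $j$ run over good $j$. By \eqref{eq:kept}, the random variable $M=\sum_j\E\,F\psi_j$ has expectation at least $mM_0/4$. We will contradict this by bounding $M$ from above.

\emph{Step 4: comparing $F$ with its averages.} Write $\bar F=\E(F|H')$, $F'=F-\bar F$, $\bar\psi_j=\E(\psi_j|H')$ and $N=\sum_j\E\,\bar F\bar\psi_j$. Since $\|(f-u)1_X\|_2^2\leq\delta$, the function $F$ is within $K\sqrt\delta$ in $L^2$ of an $H$-invariant function. Hence
\[
\E\,\bar F(1-\bar F)=\|F'\|_2^2\leq C\delta.
\]
Fix a coset of $H'$ with $\bar F>0$, and let $\E_F$ denote the average over the support of $F$ in it. The $\psi_j$ are independent on the coset, so by Jensen's inequality
\[
\exp\Big(-\E_F\sum_j\psi_j\Big)\leq\bar F^{-1}\prod_j\big(1-(1-e^{-1})\bar\psi_j\big)\leq\bar F^{-1}\exp\Big(-\frac12\sum_j\bar\psi_j\Big).
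\]
Take logarithms, multiply by $\bar F$ and average over the cosets. By the concavity of $\mathrm h$, and since $\min(\bar F,1-\bar F)$ has mean at most $C\delta$, we get
\begin{equation}\label{eq:N}
N\leq2M+2\,\E\,\mathrm h(\bar F)\leq2M+C\delta\Lambda.
\end{equation}

\emph{Step 5: bounding the correlation.} Fix $i\in Z$, and write $h_j=b^j_i$ and $g_j=g(\cdot+h_j)$. We split
\[
\sum_j\E\,F\psi_jg_j=\sum_j\E\,\bar F\psi_jg_j+\sum_j\E\,F'\bar\psi_jg_j+\sum_j\E\,F'(\psi_j-\bar\psi_j)g_j=\mathrm I+\mathrm{II}+\mathrm{III}.
\]
The function $\bar F\psi_j$ is $V_j$-invariant, and $\|\E(g|V_j)\|_2^2\leq\theta d$ by \eqref{eq:KL} and the optimality of $H'$. So $|\mathrm I|\leq(Nm\theta d)^{1/2}$.

Next, $|\mathrm{II}|\leq(NN_i)^{1/2}$, where $N_i=\sum_j\E\big[\E(F'g_j|H')^2/\bar F\big]$ and $0/0=0$. To bound $N_i$, write $F'=\sum_\xi F'_\xi$ and $g=\sum_\xi g_\xi$, where $\xi$ runs over the characters of $H'$ and $g_\xi(x+t)=\xi(t)g_\xi(x)$ for $t\in H'$. The trivial component of $g$ vanishes, and the others satisfy $\|g_\xi\|_2^2\leq\|\E(g|\ker\xi)\|_2^2\leq\theta$. By orthogonality, for every $y$,
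\[
\E_h\big|\E(F'g(\cdot+h)|H')(y)\big|^2=\sum_\xi|F'_\xi(y)|^2\|g_\xi\|_2^2\leq\theta\bar F(y).
\]
Each $h_j$ is uniform, so $N_i$ has expectation at most $m\theta$.

It remains to bound $\mathrm{III}$. If $S=\emptyset$ then $F'=0$, so assume that $S\neq\emptyset$. Then $\{\bar F>0\}$ has density at most $\gamma$. A function of Wiener norm $T'$ is within $\e$ in $L^2$ of one with at most $(T'/\e)^2$ frequencies. Also $F$ is an $H$-invariant indicator times at most $k$ translates of $f$ or $1-f$. So hypothesis (ii) and H\"older's inequality give a symmetric set $\Gamma$ of at most $e^{C\Lambda}$ characters of $H'$ such that
\[
F^*=\sum_{\xi\in\Gamma}F'_\xi\quad\text{and}\quad g^*=\sum_{\xi\in\Gamma}g_\xi
\]
are within $C\e$ of $F'$ and $g$ in $L^2$. Replacing $F',g$ by $F^*,g^*$ changes $\mathrm{III}$ by at most $Cm\e$. These are orthogonal projections on each coset of $H'$, so
\[
\E(F^{*2}|H')\leq\bar F(1-\bar F),\qquad\E(g^{*2}|H')\leq u'1_{X'}\leq2\alpha,\qquad\|g^*\|_2^2\leq\delta.
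\]
Define the $H'$-invariant weights
\[
\rho_1=\bar F\Big(1+\sum_j\bar\psi_j\Big),\qquad\rho_2=\sum_j(\bar F\bar\psi_j)(\cdot-h_j).
\]
Split the $j$th term of $\mathrm{III}$ according to whether $\rho_1(y)\geq\rho_2(y+h_j)$. On each of the two parts put
\[
\phi_j(y)=(\psi_j-\bar\psi_j)(y)\left(\frac{\bar F(y)}{\max(\rho_1(y),\rho_2(y+h_j))}\right)^{1/2},
\]
and set $\phi_j=0$ off that part. Since $\E((\psi_j-\bar\psi_j)^2|H')\leq\bar\psi_j$ and $\rho_1\geq\bar F$, both families satisfy the hypotheses of Lemma \ref{lem:matrix} for $H'$. We apply the lemma to the pair $(F^*(\rho_1/\bar F)^{1/2},g^*)$ on the first part, and to $(F^*\bar F^{-1/2},g^*\rho_2^{1/2})$ on the second. The $H'$-translates of each of these four functions span at most $|\Gamma|$ dimensions. Their squared $L^2$ norms are at most $C\delta+N$, $\delta$, $\gamma$ and $2\alpha N$, respectively. As $\alpha\gamma\leq2\delta$, we obtain
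\[
|\mathrm{III}|\leq C\Lambda\big(\delta(\delta+N)\big)^{1/2}+Cm\e.
\]

Insert the three bounds into \eqref{eq:corr}. Using \eqref{eq:N} and the inequality of arithmetic and geometric means to absorb $N$, we find that
\[
M\leq C\Big(m\theta d+\sum_{i\in Z}N_i+\delta\Lambda^2+m\e\Big).
\]
Take expectations, divide by $m$, and use $\delta/m\leq C\theta d^2$. This gives $c\delta^K\leq M_0\leq C(\theta\Lambda^4+\e)$. Since $\delta\geq c\nu/\Lambda$, this is false when the constants in $\theta$ and $\e$ are small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Let $\nu_i=2^{-i}$, and let $\theta_i$ be the corresponding value of $\theta$. Starting from $H_0=G$, choose $H_i\leqslant H_{i-1}$ to minimize $\calH(H_i)+\theta_i\dim(H_{i-1}/H_i)$. Stop at the first $i$ with $\nu_i\leq\mu$. Each $H_i$ is $\theta_i$-optimal, so $\E\min(u_{H_i},1-u_{H_i})\leq\nu_i$ by Proposition \ref{prop:optimal}. By concavity, $\calH(H_{i-1})\leq C\nu_i\Lambda$, and so
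\[
\dim(H_{i-1}/H_i)\leq\calH(H_{i-1})/\theta_i\leq C\nu_i^{-k}\Lambda^{K+5}.
\]
Summing over $i$ bounds the codimension. Finally, $\|f-u_H\|_2^2\leq\E\min(u_H,1-u_H)$.
\end{proof}

\section{Passing to configuration space}\label{sec:config}

We now treat the values of the forms from Proposition \ref{prop:few} as new coordinates, so that Theorem \ref{thm:linear} applies.

\subsection{Rank and equidistribution}
A tuple $Q$ of quadratic forms has \emph{rank at least $R$ on $H$} if the restriction to $H$ of every nontrivial combination does. We write $B$ for the associated tuple of symmetric bilinear forms, so that $Q(x)=B(x,x)$.

\begin{lemma}[Regularization on a subspace]\label{lem:reg}
Given $H_0\leqslant G$, quadratic forms $Q_1,\ldots,Q_q$ and $R\geq1$, there are $H\leqslant H_0$ with $\dim(H_0/H)\leq qR$ and a basis $(Q',Q'')$ of the span of the forms, such that $Q'$ has rank at least $R$ on $H$ and $Q''$ is affine on every coset of $H$.
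\end{lemma}

\begin{proof}
Start with $H=H_0$ and $Q''$ empty. While some form outside the span of $Q''$ has rank less than $R$ on $H$, add it to $Q''$ and replace $H$ by the radical of its restriction to $H$. This happens at most $q$ times. Extend $Q''$ to a basis by $Q'$.
\end{proof}

\begin{lemma}[Equidistribution]\label{lem:equi}
Let $Q=(Q_1,\ldots,Q_q)$ have rank at least $R$ on $H$. Let $v_1,\ldots,v_N$ be independent, each uniform on a union of cosets of $H$. Given a symmetric array $(\beta_{rs})$ with entries in $\F_p^q$, let $\calE$ be the event that $B(v_r,v_s)=\beta_{rs}$ for all $r,s$. Put $\varrho=p^{-qN(N+1)/2}$.
\begin{enumerate}
\item If $\Phi$ has Wiener norm at most $T$ on each coset of $H^N$, then
\[
|\E\,\Phi(v)1_{\calE}-\varrho\,\E\,\Phi(v)|\leq Tp^{-R/2}.
\]
\item If $N\geq3$, $x=v_1+v_2+v_3$, $\beta^*=\sum_{r,s\leq3}\beta_{rs}$ and $|\phi|\leq1$, then
\[
|\E\,\phi(x)1_{\calE}-\varrho p^q\,\E\,\phi(x)1_{Q(x)=\beta^*}|\leq p^{-R/2}.
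\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may condition on the cosets of $H$ containing the $v_r$. Expand $1_{\calE}$ as an average of the phases $e_p(\sum_{r\leq s}\lambda_{rs}\cdot(B(v_r,v_s)-\beta_{rs}))$. If $\lambda\neq0$, the matrix of this quadratic form on $H^N$ has a block of rank at least $R$. So (i) follows from \eqref{eq:gauss}.

For (ii), use $x,v_2,\ldots,v_N$ as variables. Then $\calE$ is an event of the same type, one of whose conditions is $Q(x)=\beta^*$. Expand the other conditions. If a phase involves $B(v_r,v_s)$ for some $r,s\geq2$, apply \eqref{eq:gauss} with $x$ fixed. Any other nontrivial phase averages to zero over $v_2,\ldots,v_N$ unless $\lambda_{1r}\cdot B(x,\cdot)$ vanishes on $H$ for every $r\geq2$. This has probability at most $p^{-R}$.
\end{proof}

\subsection{Polynomial linear complexity}
We can now obtain the bound on $\ell$, for the moment with a polylogarithmic bound on $q$.

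\begin{proposition}\label{prop:poly}
Suppose that $A$ shatters no grid, and let $\eta\in(0,1/2)$. Then $A$ is $\eta$-approximated by a factor of complexity $(\ell,q)$ with $\ell\leq\eta^{-k}\plog(\eta)$ and $q\leq\plog(\eta)$.
\end{proposition}

\begin{proof}
It is enough to achieve error $C\eta$. Let $f=1_A$. Apply Proposition \ref{prop:few} with $\e=(c\eta)^C$, and let $T=2+\sum\|F_\lambda\|_W$. Apply Lemma \ref{lem:reg} with $H_0=G$ and $R=C(q+\log(T/\e))$, and let $q'$ be the number of forms in $Q'$. Put $\tilde G=G\times\F_p^{q'}$ and $\tilde H=H\times\F_p^{q'}$. Replacing $Q'(x)$ by a free variable in the formula for $f_1$ and taking the real part, we obtain $\tilde f:\tilde G\to\mathbb R$ with
\[
f_1(x)=\tilde f(x,Q'(x)).
\]
Since $Q''$ is affine on the cosets of $H$, the function $\tilde f$ has Wiener norm at most $T$ on each coset of $\tilde H$. In particular $\|\tilde f\|_W\leq Tp^{qR}\leq e^{\plog(\eta)}$.

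Let $v_1,\ldots,v_N$ be uniform in $G$, where $N\leq C$, and put $\tilde v_r=(v_r,Q'(v_r))$. Let $\Omega$ be $p^{q'\binom N2}$ times the indicator that $B'(v_r,v_s)=0$ for all $r<s$. Sum Lemma \ref{lem:equi} over the diagonal entries of $\beta$. If the constant in $R$ is large enough, this gives
\begin{equation}\label{eq:transfer}
|\E\,\Omega\,\Phi(\tilde v_1,\ldots,\tilde v_N)-\E_{\tilde G^N}\Phi|\leq\e,\qquad|\E\,\Omega\,\phi(v_1+v_2+v_3)-\E_G\phi|\leq\e.
\end{equation}
Here $\Phi$ is any function with Wiener norm at most $T^C$ on each coset of $\tilde H^N$, and $|\phi|\leq3$. When $N=1$, we have $\Omega=1$.

Take the $v_r$ to be the variables $a_i,b_j,z_\tau$ in the definition of $\sh$, and let $\Phi$ be the integrand of $\sh(\tilde f)$. Where $\Omega\neq0$, the form $Q'$ is additive on $a_i+b_j+z_\tau$, so $\Phi(\tilde v)$ is the integrand of $\sh(f_1)$. The integrand of $\sh(f)$ vanishes identically, and hence
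\[
|\Phi(\tilde v)|\leq C\sum_{i,j,\tau}|f-f_1|(a_i+b_j+z_\tau)
\]
there. By \eqref{eq:transfer}, $|\sh(\tilde f)|\leq C\e$.

Let $\tilde A=\{\tilde f\geq1/2\}$ and $r=KK'2^{KK'}$. Pointwise, $|1_{\tilde A}-\tilde f|\leq2|\tilde f(1-\tilde f)|$ and $|f_1(1-f_1)|\leq3|f-f_1|$. So \eqref{eq:transfer} with $N=1$ gives
\[
\|1_{\tilde A}-\tilde f\|_r^r\leq2^r\,\E_G(f_1(1-f_1))^r+C\e\leq C\e.
\]
By H\"older's inequality, $\sh(1_{\tilde A})\leq C\e^{1/r}$. If $\e$ was chosen small enough, Corollary \ref{cor:column} shows that $\tilde A$ satisfies the hypotheses of Theorem \ref{thm:linear} in $\tilde G$, with $\mu=\eta$ and $\Lambda\leq\plog(\eta)$.

Passing to a smaller subspace does not increase the $L^2$ error. So there is $H_1\leqslant H$ of codimension at most $\eta^{-k}\plog(\eta)$ in $G$ such that $\tilde u=\E(\tilde f|H_1\times\{0\})$ satisfies $\|\tilde f-\tilde u\|_2^2\leq C\eta$. As an average of translates of $\tilde f$, the function $\tilde u$ has Wiener norm at most $T$ on each coset of $\tilde H$. By \eqref{eq:transfer} once more,
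\[
\E_x|f(x)-\tilde u(x,Q'(x))|^2\leq C\eta.
\]
The set $\{x:\tilde u(x,Q'(x))\geq1/2\}$ is the required union of atoms.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:rank}}\label{sec:proofs}

It remains to reduce the number of quadratic forms. We follow the plan of \cite{TW2}, with two changes. We use a packing lemma that tolerates as many undetermined values as possible, and we replace the Freiman--Ruzsa theorem by the choice of a greedy basis.

The proof of the packing lemma is Haussler's \cite{Haussler}, adapted to partial functions. It relies on the fact, proved there, that the subgraph of $\{0,1\}^m$ induced by a family of $\VC$-dimension at most $k$ has an orientation with all out-degrees at most $k$.

\begin{lemma}[Packing partial functions]\label{lem:packing}
Let $\delta\in(0,1]$, and let $\mathcal F$ be a family of $\{0,1,*\}$-valued functions on a finite probability space. Suppose that there are no $k+1$ points on which $\mathcal F$ realizes all binary patterns. Suppose also that each member equals $*$ with probability at most $\delta/36k$, and that any two members take the values $0$ and $1$, in some order, with probability at least $\delta$. Then $|\mathcal F|\leq2(9k/\delta)^k$.
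\end{lemma}

\begin{proof}
Sample $m=\lceil8k/\delta\rceil\leq9k/\delta$ independent points. For each $i$, take the members with no $*$ on the points other than the $i$th, and group them by their values on those points. On average at least $\frac34|\mathcal F|$ members are taken, and by the Sauer--Shelah lemma there are at most $m^k$ groups. If a group has size $g$, and $g_0,g_1$ of its members take the values $0,1$ at the $i$th point, then
\[
\E\min(g_0,g_1)\geq\E\,g_0g_1/g\geq\delta(g-1)/2,
\]
the expectation being over that point. On the other hand, a group with $g_0g_1>0$ is an edge of the graph on the binary patterns realized on the sample. Charging each edge to its tail in the orientation shows that the sum of $\min(g_0,g_1)$, over all $i$ and all groups, is at most $k|\mathcal F|$. Thus $\frac{m\delta}2(\frac34|\mathcal F|-m^k)\leq k|\mathcal F|$, so $|\mathcal F|\leq2m^k$.
\end{proof}

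\begin{proposition}[Reducing the quadratic complexity]\label{prop:reduce}
Suppose that $A$ shatters no grid and is $\eta$-approximated by a factor $\calB$ of complexity $(\ell,q)$. For every integer $j\geq0$, some factor with at most $C(q+1)(\ell+(q+1)^2)$ linear forms and at most $j$ quadratic forms approximates $A$ with error $C((q+1)\eta+p^{-j/k})$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:reg} to the quadratic forms of $\calB$, with $H_0$ the kernel of its linear forms and $R=C(q+1)$. Let $q'$ be the number of forms in $Q'$. A \emph{cell} is a nonempty level set of $Q''$ inside a coset of $H$. Each cell is a coset of a subspace of codimension at most $q$ in $H$. Each form in $Q''$ has rank at most $2\codim H$ on $G$, so the cells are unions of joint level sets of at most $(2q+1)(\ell+qR)$ linear forms.

For a cell $X$ and $s\in\F_p^{q'}$, the sets $X_s=\{x\in X:Q'(x)=s\}$ refine the atoms of $\calB$. By \eqref{eq:gauss}, $X_s$ has density between $p^{-q'}/2$ and $2p^{-q'}$ in $X$. Choose $(X,s)$ at random, with $X$ weighted by its size and $s$ uniform. Let $\chi_0(X,s)$ be the majority value of $1_A$ on $X_s$. Let $\chi(X,s)=\chi_0(X,s)$ if the other value has density at most $\eta_0=(8KK'2^{KK'})^{-1}$ on $X_s$, and let $\chi(X,s)=*$ otherwise. Then $\chi_0$ describes $A$ with error at most $\eta$, and $\P(\chi=*)\leq C\eta$.

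We claim that the functions $\chi(\cdot,\cdot+t)$ do not realize all binary patterns on any $K$ points. This is a variant of the sufficient condition for large $\VC_2$-dimension used in \cite{TW2}. Suppose that $\chi(X^i,s_i+t_\sigma)=\sigma_i$ for all $i\in[K]$ and $\sigma\in\{0,1\}^K$. All the cells $X^i$ are invariant under some $H^*$ of codimension at most $Kq$ in $H$, and $Q'$ has rank at least $R-2Kq$ on $H^*$. Choose $a_i\in X^i$ and $b_l,z_\tau\in H^*$ uniformly, for $l\in[K']$ and $\tau\in\{0,1\}^{K\times K'}$. Condition on the event $\calE$ that
\[
Q'(a_i)=s_i,\qquad2B'(b_l,z_\tau)=t_{\tau^l},
\]
where $\tau^l$ is the $l$th column of $\tau$, and that all other values of $B'$ on these variables are zero. Then $x=a_i+b_l+z_\tau$ lies in $X^i$ and has $Q'(x)=s_i+t_{\tau^l}$. By Lemma \ref{lem:equi}, we have $\P(\calE)\geq\varrho/2$ and $\P(\calE\text{ and }1_A(x)\neq\tau_{il})\leq3\varrho\eta_0$. A union bound over $i,l,\tau$ now produces a shattered grid, which proves the claim.

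For $t\in\F_p^{q'}$, let $\Delta(t)=\P(\chi_0(X,s)\neq\chi_0(X,s+t))$. This function is subadditive. If $C\eta\leq\delta\leq1$, then by Lemma \ref{lem:packing} a set whose nonzero differences all have $\Delta\geq\delta$ has size at most $C\delta^{-k}$. Taking a maximal such set gives
\begin{equation}\label{eq:ball}
|\{t:\Delta(t)<\delta\}|\geq c\delta^kp^{q'}.
\end{equation}
Choose $t_{q'},t_{q'-1},\ldots,t_1$ in turn, with $t_i$ minimizing $\Delta$ outside the span of $t_{i+1},\ldots,t_{q'}$. This span has size $p^{q'-i}$ and contains every $t$ with $\Delta(t)<\Delta(t_i)$. By \eqref{eq:ball}, $\Delta(t_i)\leq C(\eta+p^{-i/k})$. So every $t$ in $U=\operatorname{span}(t_i:i>j)$ satisfies
\[
\Delta(t)\leq p\sum_{i>j}\Delta(t_i)\leq C(q\eta+p^{-j/k}).
\]
Replacing $\chi_0(X,\cdot)$ by its majority value on each coset of $U$ changes it with probability at most $\E_{t\in U}\Delta(t)$. The new function depends only on the cell and on $Q'(x)$ modulo $U$, which is given by at most $j$ quadratic forms.
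\end{proof}

\begin{remark}
The last paragraph applies equally to $\Delta(t)=\P_x(1_A(x)\neq1_A(x+t))$ when $A$ has $\VC$-dimension at most $k$. It shows that the index in the theorem of Alon, Fox and Zhao for $\F_p^n$ can be taken to be $O_{p,k}(\mu^{-k})$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:poly} with $\eta=c\mu/\log^C(2/\mu)$. For suitable constants, $(q+1)\eta$ is as small a multiple of $\mu$ as we wish, and $\ell\leq\mu^{-k}\plog(\mu)$. Now apply Proposition \ref{prop:reduce} with $j=\lceil k\log_p(C/\mu)\rceil$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rank}]
Start with the factor from Theorem \ref{thm:main}. If a nontrivial combination of its quadratic forms has rank less than $\omega(\ell+q)$, delete one of the forms involved and add linear forms that determine the combination. This refines the atoms, lowers $q$ by one, and replaces $\ell+q$ by at most $\omega_+(\ell+q)$. After at most $q_0$ steps the rank condition holds. The two special cases follow from $(1+a)^{q_0}=O(\mu^{-k\log_p(1+a)})$ and $D^{q_0}=O(\mu^{-k\log_pD})$.
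\end{proof}

\section{Lower bounds}\label{sec:lower}

We now prove Theorem \ref{thm:lower}. Like the example in \cite{TW2}, our sets impose different equations on different cosets of a subspace. To keep the $\VC_2$-dimension small, we use only a sparse set of cosets.

\subsection{Quadratic complexity and rank}
Let $r=\lfloor\log_p(1/2\mu)\rfloor-k$, and write $G=\F_p^k\times G'$. Take $kr$ quadratic forms on $G'$, in disjoint sets of variables, with odd ranks $R_1\leq\cdots\leq R_{kr}$. Divide them into $r$-tuples $\mathbf Q_1,\ldots,\mathbf Q_k$. With $\mathbf e_1,\ldots,\mathbf e_k$ the standard basis of $\F_p^k$, put
\[
A=\{(\mathbf e_t,y):t\in[k],\ \mathbf Q_t(y)=0\}.
\]
As the ranks are odd, $A$ has density exactly $p^{-r}$ on the fibre over each $\mathbf e_t$.

\begin{lemma}
We have $\VC_2(A)\leq k$.
\end{lemma}

\begin{proof}
Suppose that a $K\times K$ grid is shattered, and let $\alpha_i,\beta_j\in\F_p^k$ be the first components of $a_i,b_j$. Consider a $2\times2$ subgrid whose four sums $\alpha_i+\beta_j$ coincide. The alternating sum of $\mathbf Q_t$ over the subgrid does not depend on $z$. So the patterns with four ones and with exactly three ones cannot both be realized with this subgrid lying over the same $\mathbf e_t$.

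Nonzero differences of the $\mathbf e_t$ have unique representations. The all-ones pattern therefore shows that either all $\alpha_i$ or all $\beta_j$ are equal, say the former. It also shows that the $\beta_j$ take at most $k$ values, so we may assume that $\beta_1=\beta_2$. If some $\beta_j\neq\beta_1$, then ones in the cells $(2,1)$ and $(2,j)$ determine the first component of $z$. The all-ones pattern and the pattern with a single zero at $(1,1)$ then contradict the previous paragraph.

Otherwise all $\beta_j$ are equal. Consider the all-ones pattern and the $k$ patterns with a single zero at $(1,j)$, for $j\leq k$. Two of them are realized over the same $\mathbf e_t$, and one of these two has a zero, say at $(1,j)$. The rows $1,2$ and the columns $j,K$ give the same contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}{\normalfont(i)} and {\normalfont(ii)}]
Let $Y$ be a union of atoms of a factor with quadratic forms $\mathcal Q$, and suppose that $|A\Delta Y|\leq\mu|G|$. Put $s=\ell+q$ and $s'=s+2r+2$. Each form $Q$ in $\mathbf Q_t$ vanishes on the fibre of $A$ over $\mathbf e_t$, so
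\[
|\E_y1_Y(\mathbf e_t,y)e_p(Q(y))|\geq p^{-r}-p^k\mu\geq p^{-r}/2.
\]
As a function of the $s$ forms of the factor, $1_Y$ has Wiener norm at most $p^{s/2}$. By \eqref{eq:gauss}, each of our $kr$ forms therefore differs from some $\lambda\cdot\mathcal Q|_{G'}$ by a form of rank at most $s'$.

For (i), take all the $R_j$ equal and as large as possible. If $q<kr$, then some nontrivial combination of our forms has rank at most $krs'$. So $R_1\leq krs'$, which forces $\ell\geq\sqrt n$ for large $n$. Otherwise $q\geq kr\geq k\log_p(1/\mu)-k(k+2)$.

For (ii), take $R_1\in\{r,r+1\}$, and let $R_j$ be the largest odd integer not exceeding $(R_{j-1}/6)^D/4$. For large $r$ we have $R_{kr}\geq6\exp(D^{kr-1})$. The set $Y$ meets the fibre over $\mathbf e_1$, with density at most $\frac32p^{-r}$. By Warning's second theorem \cite{Warning}, a nonempty common zero set of polynomials whose degrees sum to $\ell+2q$ has density at least $p^{-\ell-2q}$. So $2s\geq r-1$, and $s'\leq6s$.

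Suppose that $R_{kr}>s'$, and let $j$ be least with $R_j>s'$. Then $j\geq2$ and $s\geq R_{j-1}/6$. The combination $\lambda\cdot\mathcal Q$ close to the $j$th form is nontrivial. Its rank on $G$ is at most $2R_j+2k<(R_{j-1}/6)^D\leq s^D$, contrary to the rank hypothesis. Hence $s\geq R_{kr}/6\geq\exp(c\mu^{-k\log_pD})$.
\end{proof}

\subsection{Linear complexity}
Given $E\subseteq\F_p^m$, write $G=\F_p^m\times G'$ and assign a different coordinate $y_v$ of $G'$ to each $v\in E$. Put
\[
A_E=\{(v,y):v\in E,\ y_v=0\}.
\]

\begin{lemma}\label{lem:needs}
If $\mu\leq|E|/4p^{m+1}$, then every factor of complexity $(\ell,q)$ that $\mu$-approximates $A_E$ has $\ell+q(m+1)\geq c|E|$.
\end{lemma}

\begin{proof}
Let $Y$ be the approximating set and let $y$ be uniform in $G'$. Let $Z$ list the values at $(0,y)$ of the $\ell+q$ forms of the factor, together with the $qm$ values $B_i((\mathbf e_t,0),(0,y))$. For every $v$, the variable $Z$ determines $1_Y(v,y)$. For at least half of the $v\in E$, this predicts whether $y_v=0$ with error at most $1/2p$. A prediction independent of $y_v$ has error at least $1/p$, so these $v$ have mutual information $I(y_v;Z)\geq c$. As the $y_v$ are independent, $\sum_vI(y_v;Z)$ is at most the entropy of $Z$, which is at most $(\ell+q(m+1))\log p$.
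\end{proof}

For $J\subseteq\F_p^m$, write $t(J)$ for the number of $\gamma$ with $J+\gamma\subseteq E$.

\begin{lemma}\label{lem:cayley}
Suppose that $A_E$ shatters a $K\times K'$ grid whose rows and columns have first components $\alpha_i$ and $\beta_j$. Let $\Sigma$ be the set of sums $\alpha_i+\beta_j$. Then the $\alpha_i$ are distinct or the $\beta_j$ are distinct, and $t(\Sigma)\geq2^{KK'-|\Sigma|}$.
\end{lemma}

\begin{proof}
If both sequences had a repetition, some $2\times2$ subgrid would lie in a single fibre. There, three ones force a fourth, by linearity. Next, choose one cell for each element of $\Sigma$, and consider the $2^{KK'-|\Sigma|}$ patterns equal to $1$ on these cells. If $z=(\gamma,y)$ realizes such a pattern, then $\Sigma+\gamma\subseteq E$, and $\gamma$ determines $y_v$ for all $v\in\Sigma+\gamma$. So $\gamma$ determines the pattern.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}{\normalfont(iii)} and of its last assertion]
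By Lemma \ref{lem:needs}, it is enough to find $E\subseteq\F_p^m$ with $m=O(\log(1/\mu))$, of density at least $4p\mu$ and size at least $c\mu^{-s}$, such that $A_E$ shatters no grid of the relevant shape. In the algebraic constructions, $P$ is the largest power of $p$ with $P\leq1/8p\mu$.

\emph{The case $k\leq2$.} For $k=1$, let $E$ be the parabola in $\F_P^2$. For $k=2$, let $E$ be Brown's sphere $\{x_1^2+x_2^2+x_3^2=a\}\subseteq\F_P^3$, where $-a$ is a non-square \cite{Brown}. These sets have $P$ and $P^2-P$ points, and both satisfy $t(J)\leq k$ whenever $|J|=K$. For the sphere this holds because it contains no line, so that three of its translates meet in at most two points. Suppose that $A_E$ shatters a $K\times K$ grid, say with the $\beta_j$ distinct. If the $\alpha_i$ are also distinct, then a translate of $\Sigma$ in $E$ gives $K$ translates of $\{\beta_j\}$ in $E$, which is impossible. Otherwise $|\Sigma|\leq K^2-K$, and Lemma \ref{lem:cayley} gives $2^K\leq t(\Sigma)\leq k$, which is false.

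\emph{General $k$.} We use a random evasive set, as in \cite{PR}. Put $N=p^m$, and choose points with probability $\rho=cN^{-2/K}$. The expected number of chosen $(kK+1)$-sets lying in an affine subspace of dimension at most $2k$ is at most $CN^{2k+1}\rho^{kK+1}\leq\rho N/2$. Deleting a point from each, we obtain $E$ with $|E|\geq\rho N/2$ that has at most $kK=K^2-K$ points in every such subspace. Take $m$ largest with $\rho\geq8p\mu$, so that $|E|\geq c\mu^{-(k-1)/2}$.

Suppose that $A_E$ shatters a $K\times K$ grid, and that $J=\{\beta_j\}$ has size $K$. The set $\Sigma$ has affine dimension at most $2k$, so $|\Sigma|\leq K^2-K$ and $t(J)\geq t(\Sigma)\geq2^K$. The $\gamma$ counted by $t(J)$ lie in at most $k$ cosets of the span of $J-J$, since otherwise $E$ would have $K^2$ points in an affine subspace of dimension at most $2k$. They therefore lie in such a subspace themselves, and $t(J)\leq K^2-K<2^K$, a contradiction.

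\emph{Rectangular grids.} Let $E$ be the set of elements of $\F_{P^K}$ of norm $1$ over $\F_P$. Then $|E|\geq P^k$. By a theorem of Koll\'ar, R\'onyai and Szab\'o \cite{KRS}, $t(J)\leq K!$ whenever $|J|\geq K$. If $A_E$ shatters a $K\times K'$ grid with $K'=2K!$, then Lemma \ref{lem:cayley} gives $|\Sigma|\geq K$ and $KK'-|\Sigma|\leq\log_2K!$. If the $\alpha_i$ have a repetition, then $KK'-|\Sigma|\geq K'$. If they are distinct, then the $\beta_j$ take at most $K!$ values, and $KK'-|\Sigma|\geq K\cdot K!$. Both are impossible.
\end{proof}

\end{document}
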